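# Piercing the chessboard needs more than 0.76n lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the least number of lines that meet the interior of every cell of an $n\times n$ board. We prove that $p_n>0.76\,n$ for all large $n$. The best previous constant was $0.7520517$, obtained by a computer-assisted linear programming argument. Our proof is combinatorial and can be checked by hand. It also applies to covers by shallow and steep staircase paths, for which the previous constant was $2/3$.

## 1. Introduction

A line *pierces* a cell if it meets its interior. It is known that $p_n\le n-1$ for $n\ge3$, and equality is conjectured [3]. The question goes back to Keller in 1980; see [2] for its history. The known lower bounds are as follows.

- Ackerman and Pinchasi [1], and later Richter [6], proved $p_n\ge\lceil 2n/3\rceil$.
- Ambrus, Bárány, Frankl and Varga [3] proved $p_n>0.7n$ for large $n$ by linear programming.
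- Matić and Radoičić [5] proved $\liminf p_n/n\ge0.7520517$ by the same method, using a computer-verified weight polynomial. This is the best previous bound.
- Alkauskas [2] proved that $n-1$ lines are needed if all slopes lie in $(-\infty,-1]\cup(0,1]$.

**Theorem 1.** *For all sufficiently large $n$, $p_n>0.76\,n$.*

We prove a stronger statement. A *path* is a two-way infinite sequence of cells of the square grid, of one of the following four types, named as in [2].

| Type | Steps | Forbidden |
|---|---|---|
| AS (ascending shallow) | right, up | two consecutive up steps |
| AT (ascending steep) | right, up | two consecutive right steps |
| DS (descending shallow) | right, down | two consecutive down steps |
| DT (descending steep) | right, down | two consecutive right steps |

A line can be perturbed, without losing any pierced cell of the board, so that it misses all lattice points and is not parallel to an axis. Its cells then form a path. So Theorem 1 follows from the next result.

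**Theorem 2.** *For all sufficiently large $n$, every cover of the $n\times n$ board by paths has more than $0.76\,n$ members.*

For paths the previous lower bound was $\lceil 2n/3\rceil$ [1]. Alkauskas [2] reports path covers with at most $0.983n$ members for large $n$. So this relaxation cannot give $p_n=n-1$, and that conjecture remains open.

**Method.** We count certain multiply covered cells in two ways. Section 3 bounds their number from above. Section 4 uses winding numbers to bound it from below in terms of where the paths cross the boundary of the board. Section 5 restricts these crossing points, and Section 6 combines the estimates.

Making paths disjoint and then counting overlaps is the idea of [1]. Lemma 3 is a variant of the separation lemma of [2], and the count around a closed curve in Lemma 5 is modelled on the last step of [2]. The height functions $\xi,\eta$ are lattice analogues of the signed sums in Bang's proof of the plank theorem [4].

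## 2. Normal form

The board is $[0,n]^2$. Fix a cover by fewer than $n$ paths. Let $a,a',d,d'$ be the numbers of paths of types AS, AT, DT, DS respectively, and put
$$k=a+a',\qquad l=d+d',\qquad \delta=n-k-l .$$
A quarter-turn exchanges AS with DT and AT with DS. Reflection in the main diagonal exchanges AS with AT and DT with DS. All implied constants are absolute.

**Lemma 3.** *We may assume that paths of the same type are disjoint, that shallow paths stay in rows $1,\dots,n$, and that steep paths stay in columns $1,\dots,n$.*

*Proof.* By symmetry it suffices to treat type AS. Such a path has exactly one cell whose row and column numbers sum to $t$. If $r(t)$ is its row, the type condition is
$$r(t)\le r(t+1),\qquad r(t+2)\le r(t)+1 .$$
Constant functions satisfy this condition. It is preserved by pointwise maxima, pointwise minima and adding constants.

So we may sort the functions to get $r_1\le\dots\le r_a$. Put $r_0'=0$ and $r_i'=\max(r_i,r_{i-1}'+1)$, and then $r_i''=\min(r_i',n-a+i)$. For each $t$, both operations keep every occupied row in $\{1,\dots,n\}$ occupied. Finally, $1\le r_1''<\dots<r_a''\le n$. ∎

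We assume this normal form from now on. Draw each path through the centres of its cells, so that it splits the lattice points into two classes. A path is *straight* in a cell if it enters and leaves through opposite edges. Otherwise it *turns* there.

For a lattice point $z=(x,y)$ of the board, let

- $A_1(z)$ be the number of AS paths below $z$;
- $A_2(z)$ be the number of AT paths to the right of $z$;
- $D(z)$ be the number of descending paths separating $z$ from $(n,n)$.

Define
$$\xi=x-y-k+2A_1+2A_2,\qquad \eta=x+y-n-l+2D .$$
For a cell with corners $SW,SE,NE,NW$, we have
$$
\begin{aligned}
\xi(SE)-\xi(NW)&=2-2\,\#\{\text{ascending paths through the cell}\},\\
\eta(NE)-\eta(SW)&=2-2\,\#\{\text{descending paths through the cell}\},\\
\xi(NE)-\xi(SW)&=2[\text{AS straight}]-2[\text{AT straight}],\\
\eta(NW)-\eta(SE)&=2[\text{DT straight}]-2[\text{DS straight}].
\end{aligned}\tag{1}
$$
Here a bracket is $1$ if a path of that type is straight in the cell, and $0$ otherwise. The step $(1,1)$ raises $A_1$ by $0$ or $1$ and lowers $A_2$ by $0$ or $1$.

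Call a cell *full* if paths of all four types pass through it. Call it a *cross* if an AS and a DT path are both straight in it, or an AT and a DS path are both straight in it. Put
$$S=\#\{\text{full cells}\}+\#\{\text{crosses}\}.$$
Let $X$ be the number of cells in which an AS and a DT path are both straight.

## 3. Upper bounds for $S$

**Lemma 4.** *We have*
$$X\le ad,\qquad S\le X+2a'd',\qquad S\le\tfrac43(ad+a'd').$$
*At most $2(ad-X)$ cells lie on an AS path and a DT path that are not both straight there.*

*Proof.* The common cells of an ascending and a descending path lie in one row or one column. So an AS and a DT path share at most two cells. If both are straight in a common cell, they share only that cell.

Give a cell the weight $J=1$ if an AS and a DT path are both straight in it. Put $J=\frac12$ if both types are present but not both straight, and $J=0$ otherwise. Then $\sum J\le ad$, which gives the first and last assertions. Define $J'$ in the same way for AT and DS, so that $\sum J'\le a'd'$.

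A full cell has $J,J'\ge\frac12$, and a cross has $J=1$ or $J'=1$. Hence each cell contributes to $S$ at most $[J=1]+2J'$, and also at most $\frac43(J+J')$. Sum over the cells. ∎

The next lemma improves on $X\le ad$ when $a'+d'$ is small.

**Lemma 5.** *With $q=(a'+d')/2$,*
$$X\le ad+a'(n-a)+d'(n-d)-(\delta+q)^2+O(n).$$

*Proof.* Let $T(z)$ be the number of DT paths to the left of $z$. Put
$$h=y-A_1,\qquad v=x-T,\qquad H=n-a,\qquad V=n-d .$$
On each vertical grid line, $h$ rises from $0$ to $H$ in steps of $0$ or $1$. On each horizontal grid line, $v$ rises from $0$ to $V$ in the same way.

Call a cell *open* if it lies on no AS or DT path. Its *depth* is the least value of $\min(v,V-v,h,H-h)$ at its corners. Let $G=\lfloor(\delta+q)/2\rfloor$, so that $2G\le\min(H,V)$.

**Step 1. At least $4(n-a-d)G-4G^2-O(n)$ open cells have depth less than $G$.**

Fix an integer $0\le j<H$. Let $z_x$ be the highest lattice point with abscissa $x$ and $h=j$. Since the AS paths are disjoint,
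$$h(z+(1,0))\ge h(z)\ge h(z+(1,-1)).$$
So $z_{x+1}-z_x$ is $(1,0)$ or $(1,-1)$. Call $z_0,\dots,z_n$ the *track* $h=j$. Along it, $T$ and $v$ are nondecreasing. The function $A_1$ drops by one at each step $(1,-1)$ and is otherwise constant.

At a step $(1,0)$, the cell with southwest corner $z_x$ has the same value of $A_1$ at all four corners. It therefore lies on no AS path. A DT path covers at most two of these cells, because the first and third of any three differ by $(u,-u')$ with $u\ge u'+2$.

Consider the part of the track from $z$ to $z'$, and write $\Delta$ for increments along it. A DT path covering one of its cells lies to the right of $z$ and to the left of $z'+(0,1)$. There are at most $\Delta T+1$ such paths. So this part of the track supplies at least
$$\Delta x-|\Delta A_1|-2(\Delta T+1)=\Delta v-|\Delta A_1|-|\Delta T|-2\tag{2}$$
open cells. Each of them raises $v$ by one.

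A quarter-turn gives tracks $v=j$ running from bottom to top, with steps $(0,1)$ and $(1,1)$. Along them $A_1,T,h$ are nondecreasing, and the right side of (2) holds with $\Delta h$ in place of $\Delta v$.

For $0\le t<G-O(1)$, take the four tracks
$$h=t,\qquad h=H-1-t,\qquad v=t,\qquad v=V-1-t.$$
Each of the first two meets each of the last two, at a lattice point or a cell centre. They bound a quadrilateral. Around it, $A_1$ is monotone from the southeast vertex to the northwest vertex along both routes. So its total variation is at most $2a+O(1)$. Similarly, that of $T$ is at most $2d+O(1)$.

By (2), the four sides supply at least
$$2(V-2t)+2(H-2t)-2a-2d-O(1)=4(n-a-d)-8t-O(1)$$
open cells. After discarding $O(1)$ of them, they are distinct and have depth exactly $t$. Summing over $t$ proves Step 1.

**Step 2. An AT path covers at most $H+2G+w/2+O(1)$ open cells of depth less than $G$.** Here $w$ is the number of its cells in which an AS path is straight and a DT path turns.

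Extend $h$ and $v$ to edge midpoints by averaging, and follow the AT path upwards.

Where it turns, each function changes by half of its increment from $SW$ to $NE$. So $h$ and $v$ do not decrease.

Where it is straight, let $i\le2$ and $i'\le1$ be the numbers of vertical edges of the cell crossed by AS and DT paths respectively. Then $h$ increases by $1-i/2$, and $h+v$ increases by $1-(i+i')/2$.

Thus $h$ never decreases. The sum $h+v$ decreases only in the $w$ exceptional cells, by $\frac12$ each time. In an open cell, $h+v$ increases by $1$ and $h$ by at least $\frac12$.

Call an open cell *low* if $v<G$ or $h<G$ at one of its corners. Take the last low cell on the path, and let $h_1$ be the value of $h$ on entering it. Suppose $w_1$ exceptional cells precede it. The number of open cells up to it is at most $h_1+G+w_1/2+O(1)$. If $v<G$ there, this follows from the growth of $h+v$. If $h<G$, the growth of $h$ gives the bound $2h_1+O(1)$, which suffices.

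Any later open cell of depth less than $G$ has $v>V-G$ or $h>H-G$ at a corner. Take the first one, with entry value $h_2\ge h_1$. By the same argument run backwards, at most $H-h_2+G+(w-w_1)/2+O(1)$ open cells occur from there on. Adding the two bounds proves Step 2. If either chosen cell does not exist, omit its term.

**Conclusion.** By a quarter-turn, Step 2 holds for DS paths with $V$ in place of $H$. Their exceptional cells are those in which a DT path is straight and an AS path turns. By disjointness and Lemma 4, the sum of $w$ over all AT and DS paths is at most $2(ad-X)$.

These paths cover every open cell. Since $n-a-d=\delta+2q$, we obtain
$$4(\delta+2q)G-4G^2\le a'H+d'V+4qG+ad-X+O(n).$$
Finally, $4(\delta+q)G-4G^2=(\delta+q)^2+O(n)$. ∎

## 4. A lower bound for $S$

Parametrize each side $s$ of the board by $P=|x-y|\in[0,n]$. For integer $P$, let

- $\alpha_s(P)$ be the number of ascending paths crossing $s$ at a parameter greater than $P$;
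- $\gamma_s(P)$ be the number of descending paths crossing $s$ at a parameter less than $P$.

Give the right, top, left and bottom sides the signs
$$(\varepsilon_s,\varepsilon_s')=(+,+),\ (-,+),\ (-,-),\ (+,-)$$
respectively. Every ascending path separates $(n,0)$ from $(0,n)$, and every descending path separates $(0,0)$ from $(n,n)$. Therefore, on side $s$,
$$\varepsilon_s\xi=P-k+2\alpha_s(P),\qquad \varepsilon_s'\eta=n-P-l+2\gamma_s(P).\tag{3}$$
A unit boundary edge is crossed by at most one ascending and at most one descending path. So $\xi$ and $\eta$ each change by $\pm1$ along it.

Call a pair of integers $(c,e)$ *enclosed* if

- $c+e\equiv\delta+1\pmod2$;
- $|c|<n-k$ and $|e|<n-l$;
- at every lattice point of every side $s$, we have $\varepsilon_s\xi>\varepsilon_sc$ or $\varepsilon_s'\eta>\varepsilon_s'e$.

**Lemma 6.** *There are at most $S$ enclosed pairs.*

*Proof.* Fix an enclosed pair. Since $\xi+\eta\equiv\delta\pmod 2$, exactly one of $\xi-c$ and $\eta-e$ is odd at each lattice point. Label the point with an angle as follows.

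- If $\xi-c$ is odd, use $0^\circ$ if it is positive and $180^\circ$ if it is negative.
- If $\eta-e$ is odd, use $90^\circ$ if it is positive and $270^\circ$ if it is negative.

The two cases alternate, so the label turns by $\pm90^\circ$ along each edge.

No edge of the right side has labels $180^\circ$ and $270^\circ$. Indeed, its endpoint labelled $270^\circ$ would have $\xi\le c$ and $\eta<e$. Also, $(n,0)$ is not labelled $180^\circ$, since $\xi(n,0)=n-k$. The rotated statements hold for the other sides and corners.

Follow the boundary counterclockwise from $(n,0)$, lifting the labels to real angles and starting in $[-90^\circ,90^\circ]$. On the right side the angle stays in $[-90^\circ,180^\circ]$, and at $(n,n)$ it lies in $[0^\circ,180^\circ]$. Repeating this on the other three sides, we return with an angle in $[270^\circ,450^\circ]$. So the winding number is $1$.

Hence some cell has winding number $1$: its labels increase by $90^\circ$ at each counterclockwise step. There are two cases.

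If $SE$ and $NW$ are labelled using $\xi$, the first two differences in (1) are nonzero and have the same sign. The cell is covered, so both equal $-2$ and the cell is full.

Otherwise the last two differences in (1) both equal $2$ or both equal $-2$, and the cell is a cross.

In each case $c$ and $e$ lie strictly between values that differ by $2$. So the cell and the case determine $(c,e)$. ∎

## 5. The corner inequality

Define the envelopes
$$\bar\alpha_s(P)=\min_{P\le P'\le n}\Big(\alpha_s(P')+\frac{P'-P}2\Big),\qquad
\bar\gamma_s(P)=\min_{0\le P'\le P}\Big(\gamma_s(P')+\frac{P-P'}2\Big).$$
They are nonnegative and $\frac12$-Lipschitz. The first is nonincreasing and at most $\alpha_s$. The second is nondecreasing and at most $\gamma_s$. Put
$$g(x,y)=2x+2y+\sqrt{8xy}.$$

**Lemma 7.** *Let $0\le P\le n$ be an integer, and evaluate all boundary functions at $P$. If the sides $s,s'$ meet at $(n,0)$ or $(0,n)$, then*
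$$g(\bar\alpha_s,\bar\alpha_{s'})\ge n-P-l+\gamma_s+\gamma_{s'}-O(\sqrt n).$$
*If they meet at $(0,0)$ or $(n,n)$, then*
$$g(\bar\gamma_s,\bar\gamma_{s'})\ge P-k+\alpha_s+\alpha_{s'}-O(\sqrt n).$$

*Proof.* By symmetry, let $s$ be the right side and $s'$ the bottom side. We may assume that $P$ is even. Write $p=x-y$ and
$$L=l-\gamma_s(P)-\gamma_{s'}(P)=D(P,0)-D(n,n-P)\ge0 .$$
Choose even $P_1,P_2\in[P,n]$ such that the integers
$$\mu=\alpha_s(P_1)+\frac{P_1-P}2,\qquad \mu'=\alpha_{s'}(P_2)+\frac{P_2-P}2$$
are at most $\bar\alpha_s(P)+1$ and $\bar\alpha_{s'}(P)+1$ respectively. Put
$$E=n-P-L-2\mu-2\mu'.$$
It suffices to prove $E\le\sqrt{8\mu\mu'}+1$, so assume $E\ge2$.

**The domain.** Let $\Pi$ be the set of lattice points of the board with $p$ even, $p\ge P$ and $P_2\le x+y\le2n-P_1$. On $\Pi$,
$$p+2A_1\le P+2\mu\ \text{ if }p\le P_1,\qquad p+2A_2\le P+2\mu'\ \text{ if }p\le P_2.\tag{4}$$
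For the first inequality, move by steps $(1,1)$ to the line $x+y=2n-P_1$. This does not decrease $A_1$. Then move by steps $(1,-1)$ to $(n,n-P_1)$. Each such step lowers $A_1$ by at most one. The second inequality is symmetric.

If $p>P_1$, moving diagonally to the right side gives $A_1\le\alpha_s(P_1)$. Hence $A_1\le\mu$ on all of $\Pi$, and likewise $A_2\le\mu'$.

Put $M=\lfloor E/2\rfloor$ and $c_0=P-k+2\mu+2\mu'+1$. Call the numbers $c_0,c_0+2,\dots,c_0+2M-2$ the *levels*. They are all less than $n-k$. For a level $c$, let
$$\Omega_c=\{z\in\Pi:\xi(z)>c\}.$$
By parity, $\xi\ne c$ on $\Pi$. The set $\Omega_c$ contains no point with $p=P$, and it does not contain $(n,n-P_1)$.

Call $z\in\Omega_c$ an *entry* if $z-(1,1)$ lies in the board but not in $\Omega_c$. Let $U(c)$ be the number of entries.

**An auxiliary function.** Put
$$\tilde D(z)=\min_j\big(D(z+(j,j))+j\big),$$
where $j\ge0$ ranges over the integers with $z+(j,j)$ in the board. Then $\tilde D\le D$, with equality on the right side.

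The function $\tilde D$ is nonincreasing in each coordinate. To compare $z$ with $z+(1,0)$, use the minimizing $j$ for $z$. If this leaves the board, use $j-1$ and the fact that $D$ changes by at most one along a boundary edge. The other coordinate is symmetric.

In every cell, $\tilde D(SW)=\min(D(SW),\tilde D(NE)+1)$. So the function $f=y+\tilde D$ satisfies
$$f(NE)-f(SW)\ge0,\qquad 0\le f(NW)-f(SE)\le2.\tag{5}$$
Moreover, $f(NE)=f(SW)$ if a descending path passes through the cell.

**One level.** For each $z\in\Omega_c$, take the diamond with vertices $z\pm(1,0)$ and $z\pm(0,1)$, and intersect it with the board. Sum the increments of $f$ clockwise around all these polygons. The total is zero, and shared edges cancel. The remaining edges contribute as follows.

- A northeast step occurs when $z+(-1,1)\in\Pi\setminus\Omega_c$. By (1), it crosses a cell on no ascending path. That cell lies on a descending path, so the increment is $0$.
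- Southeast and southwest steps contribute at most $0$, by (5).
- There are $U(c)$ northwest steps, each contributing at most $2$.
- The boundary edges run down the right side or leftwards along the bottom. Let $r(c)$ be the number of these unit edges on the right side. By monotonicity of $\tilde D$, all boundary edges together contribute at most $\tilde D(P,0)-\tilde D(n,n-P)-r(c)\le L-r(c)$.

Therefore $r(c)\le L+2U(c)$.

Now walk up the right side from $(n,0)$ to $(n,n-P_1)$. The value of $\xi$ starts at $n-k$ and ends below $c$. It rises by one on edges crossed by an AS path and falls by one on the others. The edges counted by $r(c)$ are exactly those with $\xi\ge c$ at both ends. If $u(c)$ of them are crossed by AS paths, then $r(c)=n-k-c+2u(c)$. Thus
$$n-k-c-L\le2\big(U(c)-u(c)\big).\tag{6}$$

**All levels.** We claim that
$$\sum_cU(c)\le\sum_cu(c)+\mu\mu'.\tag{7}$$
Let $z$ be an entry at level $c$, on the diagonal $x-y=p$. There is an integer $i$ with $1\le i\le A_1(z)\le\mu$ such that
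$$c=p-k+2A_2(z)+2i-1$$
and $z$ is the first point of $\Pi$ on this diagonal with $A_1\ge i$. To see this, consider two cases.

- If $z-(1,1)\in\Pi$, then $\xi$ rises by exactly $2$ from that point to $z$. Take $i=A_1(z)$.
- Otherwise $z$ lies on $x+y=P_2$. Then (4) gives $p-k+2A_2(z)<c<\xi(z)$, which yields $i$.

So the pair $(p,i)$ determines $(z,c)$.

Put $c^*=p-k+2i-1=c-2A_2(z)$. Then $c_0-2\mu'\le c^*\le c$, and $c^*\equiv c_0\pmod2$. Hence at most $\mu\mu'$ pairs $(p,i)$ have $c^*<c_0$.

For every other pair, $c^*$ is a level, and (4) forces $p>P_1$. Since $A_1(n,n-p)\ge i$, the $i$-th AS path from the bottom crosses the right side in an edge whose lower endpoint has height at most $n-p-1$. At that endpoint,
$$\xi\ge(p+1)-k+2(i-1)=c^*.$$
So this path is counted by $u(c^*)$. Distinct pairs $(p,i)$ give distinct pairs $(c^*,i)$, which proves (7).

Summing (6) over the levels and using (7) gives $M(E-M)\le2\mu\mu'$. Thus $E^2-1\le8\mu\mu'$, as required. ∎

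## 6. Proof of Theorem 2

Suppose the theorem fails for infinitely many $n$. Add paths so that each of these covers has exactly $\lfloor0.76n\rfloor$ members. Reflect it if necessary so that $a+d\ge a'+d'$, and put it in normal form.

Pass to a subsequence along which $a,a',d,d'$, divided by $n$, and $S,X$, divided by $n^2$, converge. By the Arzelà–Ascoli theorem we may also assume that the linearly interpolated functions $\bar\alpha_s(nP)/n$ and $\bar\gamma_s(nP)/n$ converge uniformly on $[0,1]$. From now on the same letters denote these limits. In particular, $k+l=0.76$ and $\delta=0.24$.

We first prove
$$S>1.85\,\delta^2.\tag{8}$$

### 6.1. The limiting corner inequalities

Put
$$C=2+\sqrt2,\qquad \beta=\frac1{C-1}=\sqrt2-1,\qquad \nu=\frac2{C+1}=0.45308\ldots$$
Then $g(x,y)\le C(x+y)$. Lemma 7 at $P=0$ gives $1-l\le Ck$, that is, $k\ge\beta\delta$. Similarly, $l\ge\beta\delta$. So for $w\in I=[-\beta,\sqrt2]$ we may define
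$$x_s(w)=\frac{\bar\alpha_s(k+w\delta)}\delta,\qquad y_s(w)=\frac{\bar\gamma_s(k+w\delta)}\delta .$$

Call two sides an *A-pair* if they meet at the southeast or northwest corner. Call them a *D-pair* if they meet at one of the other two corners. Lemma 7 gives
$$
\begin{aligned}
g(x_s,x_{s'})&\ge1-w+y_s+y_{s'}&&\text{for each A-pair},\\
g(y_s,y_{s'})&\ge w+x_s+x_{s'}&&\text{for each D-pair}.
\end{aligned}\tag{9}
$$
Hence $C\sum x_s\ge2(1-w)+\sum y_s$ and $C\sum y_s\ge2w+\sum x_s$. Eliminating $\sum y_s$ gives
$$\sum_sx_s\ge\nu(\sqrt2-w).\tag{10}$$

### 6.2. Replacing $y_s$ by functions with small derivatives

We use the following observation. Let $f_1,\dots,f_r$ be continuous, nonnegative and nondecreasing on an interval. Let $F$ be nondecreasing, with $0\le F\le\sum f_i$. Then there are nondecreasing $\tilde f_i$ with $0\le\tilde f_i\le f_i$ and $\sum\tilde f_i=F$. Indeed, precede the curve $(f_1,\dots,f_r)$ by the segment from the origin to its initial point, and take the point on it with coordinate sum $F$. The same holds for nonincreasing functions.

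By (10), choose nonincreasing $\tilde x_s$ with $0\le\tilde x_s\le x_s$ and $\sum\tilde x_s=\nu(\sqrt2-w)$. For each D-pair put
$$M_{ss'}=\frac{w+\tilde x_s+\tilde x_{s'}}C .$$
These two functions are increasing and $(1/C)$-Lipschitz, and their sum is $\nu(w+\beta)$. By (9), $M_{ss'}\le y_s+y_{s'}$.

Replace each $M_{ss'}$ by the median of $0$, $M_{ss'}$ and $\nu(w+\beta)$. This preserves monotonicity, the sum and the upper bound. It changes nothing for $w\ge0$.

Applying the observation to each D-pair gives nondecreasing Lipschitz functions $\tilde y_s$ with
$$0\le\tilde y_s\le y_s,\qquad \sum_s\tilde y_s=\nu(w+\beta).$$
Their derivatives $\rho_s$ satisfy, almost everywhere,
$$\rho_s\ge0,\qquad\sum_s\rho_s=\nu,\qquad \rho_s\le1/C\ \text{ when }w>0.\tag{11}$$
Put $p_s=1-2\rho_s>0$.

### 6.3. Counting enclosed pairs

Let $R$ be the set of $(c,e)\in(-\sqrt2,\sqrt2)^2$ such that for each side $s$ there is $w\in I$ with
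$$\varepsilon_sc<w+2x_s(w),\qquad \varepsilon_s'e<1-w+2\tilde y_s(w).\tag{12}$$
This set is open.

On a finite board, (3) shows that $\varepsilon_s\xi\ge P-k+2\bar\alpha_s(P)$ at all parameters at least $P$. Likewise, $\varepsilon_s'\eta\ge n-P-l+2\bar\gamma_s(P)$ at all parameters at most $P$. In the limit we also have $\sqrt2\,\delta\le\min(1-k,1-l)$.

So, for any compact $K\subset R$ and all large $n$ in our subsequence, every integer pair of the right parity in $n\delta K$ is enclosed. Lemma 6 gives $S\ge\frac12\delta^2\operatorname{area}(R)$.

The function $1-w+2\tilde y_s(w)$ starts at $\sqrt2$ and decreases with derivative $-p_s$. At $w=\sqrt2$, the first inequality of (12) holds throughout the square. Hence the points of the square that fail the condition for side $s$ have area at most
$$\int_I(\sqrt2-w-2x_s)_+\,p_s\,dw .$$

Substitute $z=\sqrt2-w$, which ranges over $[0,W]$ with $W=2\sqrt2-1$. Put
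$$F(z)=\sum_sp_s\min(x_s,z/2).$$
Since $\sum p_s=4-2\nu$, we obtain
$$\frac S{\delta^2}\ge4-\frac{(4-2\nu)W^2}4+\int_0^WF\,dz=\sqrt2+\int_0^WF\,dz.\tag{13}$$

### 6.4. Estimating the integral

For $p,p'>0$, let
$$\Lambda(p,p')=\tfrac12\Big(p+p'-\sqrt{p^2+p'^2}\Big).$$
This function is concave. The numbers $p-2\Lambda$ and $p'-2\Lambda$ are nonnegative and have product $2\Lambda^2$. So the AM–GM inequality gives
$$px+p'x'\ge\Lambda(p,p')\,g(x,x')\qquad(x,x'\ge0).$$

Number the two A-pairs $1,2$. For the $i$-th pair $\{s,s'\}$, put
$$\Lambda_i=\Lambda(p_s,p_{s'}),\qquad g_i=g\big(\min(x_s,z/2),\min(x_{s'},z/2)\big).$$
Then $F\ge\Lambda_1g_1+\Lambda_2g_2$.

By (9), $g_i\ge\min(z,\,1-w+\tilde y_s+\tilde y_{s'})$. The two quantities $1-w+\tilde y_s+\tilde y_{s'}$ are each at least $z-\beta$, and their sum is $(2-\nu)z$. Therefore
$$g_i\ge(z-\beta)_+,\qquad g_1+g_2\ge\phi(z):=\min\big((2-\nu)z,\ z+(z-\beta)_+\big).$$
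If $\min(\Lambda_1,\Lambda_2)\ge\lambda\ge0$ and $\Lambda_1+\Lambda_2\ge\sigma$, it follows that
$$F\ge\lambda\,\phi(z)+(\sigma-2\lambda)(z-\beta)_+.\tag{14}$$
By concavity, it suffices to check the two hypotheses at the vertices of the polytope (11).

*The range $0<z<\sqrt2$.* Here $w>0$, and the vertices are the permutations of $(1/C,\nu-1/C,0,0)$. The two weights different from $1$ are $\pi_1=0.41421\ldots$ and $\pi_2=0.67962\ldots$.

- If they belong to the same A-pair, the values are $\Lambda(\pi_1,\pi_2)=0.14896\ldots$ and $\Lambda(1,1)=0.29289\ldots$.
- Otherwise they are $\Lambda(\pi_1,1)=0.16591\ldots$ and $\Lambda(\pi_2,1)=0.23526\ldots$.

So we may take $\lambda=0.1489$ and $\sigma=0.4011$.

*The range $\sqrt2<z<W$.* The vertices are the permutations of $(\nu,0,0,0)$. Since $\Lambda(1-2\nu,1)=0.04472\ldots$, we may take $\lambda=0.0447$ and $\sigma=0.3376$.

The integral of $(z-\beta)_+$ over each range is $\frac12$. Also,
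$$\int_0^{\sqrt2}\phi=2-\nu-\frac{(1-\nu)\beta^2}{2\nu}>1.4433,\qquad
\int_{\sqrt2}^W\phi=\frac{(2-\nu)(W^2-2)}2>1.0388 .$$
So (14) gives
$$\int_0^WF>0.1489\cdot1.4433+\frac{0.1033}2+0.0447\cdot1.0388+\frac{0.2482}2>0.437 .$$
Together with (13), this proves (8). Thus
$$S>1.85\cdot0.24^2=0.10656.\tag{15}$$

### 6.5. The contradiction

Write
$$a=u-e,\qquad d=u+e,\qquad a'=q+f,\qquad d'=q-f.$$
Then $u+q=0.38$ and $0\le q\le0.19$.

**Case $q\le0.07$.** By Lemmas 4 and 5, and since $1=\delta+2u+2q$,
$$
\begin{aligned}
S&\le ad+2a'd'+a'(1-a)+d'(1-d)-(\delta+q)^2\\
&=(u+q)^2+4q^2-\delta^2-(e-f)^2-f^2\\
&\le0.1444+0.0196-0.0576=0.1064 .
\end{aligned}
$$

**Case $0.07\le q\le0.18$.** Lemma 4 gives $S\le(0.38-q)^2+2q^2$. This function is convex, with endpoint values $0.1059$ and $0.1048$. So $S\le0.1059$.

**Case $0.18\le q\le0.19$.** Lemma 4 gives
$$S\le\tfrac43(u^2+q^2)\le\tfrac43(0.2^2+0.18^2)<0.097.$$

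Each case contradicts (15). This proves Theorem 2, and hence Theorem 1. ∎
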